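\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vertiii}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\supp}{supp}

\subjclass{46H10, 47L10 (primary); 46E15, 47B01, 47L20 (secondary).}
\keywords{Calkin algebra, essential norm, minimal algebra norm, scattered space, $C(K)$-spaces, quantitative factorization of operators.}

\begin{document}

\title[A short proof of minimality]{A short proof of the minimality of the Calkin algebra norm for scattered $C(K)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

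\begin{abstract}
We give a short, self-contained proof of Acuaviva's theorem that the essential norm is a minimal algebra norm on $\mathscr{B}(C_0(K))/\mathscr{K}(C_0(K))$ whenever $K$ is scattered, locally compact and Hausdorff. One application of the Hahn--Banach theorem to the essential norm of an operator $T$ singles out a finite subset of $K$. Away from this set, the functions needed to factor the identity on $c_0$ through $T$ can be chosen greedily. The same argument recovers Acuaviva's quantitative factorization theorems with their sharp constants.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Minimality of algebra norms.}

An \emph{algebra norm} is a submultiplicative norm, not necessarily complete, on a real or complex algebra. It is \emph{minimal} if every algebra norm on the same algebra dominates a positive multiple of it.

The operator norm on the algebra $\mathscr{B}(X)$ of bounded operators on a Banach space $X$ is always minimal; this goes back to Eidelheit \cite{Eid}. For the Calkin algebra $\mathscr{B}(X)/\mathscr{K}(X)$, the quotient by the compact operators, minimality of the quotient norm $\norm{\cdot}_e$ was obtained by Meyer \cite{Mey} when $X$ is $c_0$ or $\ell_p$, $1\leq p<\infty$, by Ware \cite{War} for many other sequence spaces, and by Arnott and Laustsen \cite{AL} for spaces of continuous functions on Mr\'owka spaces. Acuaviva then settled the case of all scattered spaces \cite[Theorem 1.1]{Acu}.

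\begin{theorem}[Acuaviva]\label{th: minimality}
For every scattered, locally compact Hausdorff space $K$, the essential norm is a minimal algebra norm on $\mathscr{B}(C_0(K))/\mathscr{K}(C_0(K))$. Consequently, all complete algebra norms on this algebra are equivalent.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof assumes only textbook facts: the Hahn--Banach, Riesz representation and open mapping theorems, Urysohn's lemma and the Neumann series.

\subsection{Factorizations of the identity on $c_0$.}

As in \cite{Acu}, minimality is deduced from the fact that the identity on $c_0$ factors through each non-compact operator $T$, with factors controlled by $\norm{T}_e$. The difficult part is to find, for $0<\delta<\norm{T}_e/2$, functions $g_n\in C_0(K)$ such that
\begin{equation}\label{eq: goal}
    \sup_{t\in K}\sum_{n=1}^\infty |g_n(t)|\leq 1
    \qquad\text{and}\qquad
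    \norm{Tg_n}>\delta\quad (n\in\mathbb{N}).
\end{equation}

This occupies Sections 4--6 of \cite{Acu}. There one constructs measures in the range of $T^*$ with large mass on disjoint finite sets, proves a counting lemma on the accumulation of their mass, separates the sets by clopen neighbourhoods through a diagonal argument, and finally shrinks the neighbourhoods to control the tails of the measures. The factorization then comes from \cite[Theorem 3.1]{AL}, which relies on theorems of Rosenthal \cite{Ros70} and of Dowling, Randrianantoanina and Turett \cite{DRT}, and which requires weak$^*$ sequential compactness of the dual unit ball.

We use one measure instead of a sequence of measures, so that there is nothing to separate. Let $\varphi$ be a functional that norms $T$ in the Calkin algebra, and let $M_h$ denote multiplication by $h$. The functional $h\mapsto\varphi(TM_h)$ is a measure on $K$, and it is almost concentrated on a finite set $F$. Hence $TM_{1-h}$ has essential norm greater than $2\delta$ for \emph{every} $h$ in the unit ball that vanishes on $F$. Taking $h=|g_1|+\dots+|g_{n-1}|$, we see that there is always room for one more function. To pass from \eqref{eq: goal} to a factorization, point evaluations suffice.

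The constants in the factorization are irrelevant for Theorem \ref{th: minimality}. Nevertheless, the method loses nothing, and with some standard additions it also proves the following result, which combines \cite[Theorems 1.6 and 1.7]{Acu}.

\begin{theorem}[Acuaviva]\label{th: sharp}
Suppose that $K$ is scattered, locally compact and Hausdorff, and that the Banach space $X$ either has a weak$^*$ sequentially compact dual unit ball or contains no copy of $\ell_1$. Then every non-compact operator $T\colon C_0(K)\to X$ satisfies
\begin{equation*}
    \tfrac12\norm{T}_e\leq\norm{T^*}_e=\sup\{\norm{U}^{-1}\norm{V}^{-1}: UTV=I_{c_0}\},
\end{equation*}
where $U\in\mathscr{B}(X,c_0)$ and $V\in\mathscr{B}(c_0,C_0(K))$.
\end{theorem}

Such results quantify Pe{\l}czy\'nski's theorem that a non-weakly compact operator on a $C(K)$-space fixes a copy of $c_0$ \cite{Pel}. Two other quantitative versions are closely related. Kruli\v{s}ov\'a \cite[Theorem 4.1]{Kru} obtains sequences as in \eqref{eq: goal} for arbitrary $K$, with $\delta$ proportional to a measure of weak non-compactness of $T^*$, from the quantitative Grothendieck criterion of Kalenda and Spurn\'y \cite{KS}. Acuaviva and Nasseri \cite[Theorem 1.5 and Corollary 1.9]{AN} prove factorization and minimality theorems for the weak essential norm of the adjoint, using a representation theory for operators between $AL$-spaces; see \cite{CCN} for a recent application to metrizable $K$. These results reach beyond scattered spaces at the cost of more machinery, and we use none of them.

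\begin{rem}
The new step in this paper is the proof of Proposition \ref{prop: greedy}. The finite-rank correction in that proof, which accounts for the factor $2$, is taken from \cite{Acu}. Extracting a measure from a norming functional and testing against multiples of $1-h$ is reminiscent of Pisier's argument for $(q,1)$-summing operators on $C(K)$ \cite{Pis}. The proof of Proposition \ref{prop: factor} is a standard small perturbation argument. The deduction of minimality in Section \ref{sec: minimality} is the argument of \cite[Section 8]{Acu}, a form of the Eidelheit--Yood method (see \cite{War}), which we include to make the proof complete.
\end{rem}

\section{Organization}

Section \ref{sec: prelim} fixes notation and proves the two classical facts about scattered spaces that we need. In Section \ref{sec: factor} we construct the sequence \eqref{eq: goal} and factor the identity on $c_0$, and in Section \ref{sec: minimality} we finish the proof of Theorem \ref{th: minimality}. Section \ref{sec: sharp} contains the proof of Theorem \ref{th: sharp} and plays no part in that of Theorem \ref{th: minimality}.

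\section{Preliminaries}\label{sec: prelim}

The scalars may be real or complex. Operators are bounded and linear, a \emph{contraction} is an operator of norm at most one, and $\norm{T}_e$ is the distance from $T\in\mathscr{B}(X,Y)$ to the compact operators. We write $B_X$ for the closed unit ball of $X$, and $(e_n)$ for the unit vector basis of $c_0$ or $\ell_1$.

From now on, $K$ is a locally compact Hausdorff space which is \emph{scattered}: each non-empty subset has a relatively isolated point. Its one-point compactification $\alpha K=K\cup\{\infty\}$ is also scattered (the point $\infty$ is isolated if $K$ is compact). We regard $C_0(K)$ as the space of continuous functions on $\alpha K$ that vanish at $\infty$. Part \ref{it: rudin} of the following well-known lemma is due to Rudin \cite{Rud}.

\begin{lemma}\label{lmm: scattered}
\leavevmode
\begin{enumerate}[label={\normalfont{(\alph*)}}]
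    \item\label{it: rudin} Each $\mu\in C_0(K)^*$ has the form $\mu(f)=\sum_{t\in K}a_tf(t)$, where $\sum_{t\in K}|a_t|=\norm{\mu}$. That is, $C_0(K)^*=\ell_1(K)$.
    \item\label{it: seq} Each sequence in $\alpha K$ has a convergent subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it: rudin} Represent $\mu$ by a regular Borel measure and subtract its point masses. The support of the remaining measure has no isolated point, since such a point would carry mass. So the support is empty, and the remaining measure is zero.

\ref{it: seq} The set of cluster points of the sequence is non-empty, so it has an isolated point $t$. Choose a compact neighbourhood of $t$ containing no other cluster point. The terms in this neighbourhood form a subsequence whose only cluster point is $t$, and by compactness it converges to $t$.
\end{proof}

\section{Factorization of the identity on $c_0$}\label{sec: factor}

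We begin with the key step.

\begin{proposition}\label{prop: greedy}
Let $X$ be a Banach space, $T\in\mathscr{B}(C_0(K),X)$ and $0<\delta<\norm{T}_e/2$. Then there is a sequence $(g_n)$ in $C_0(K)$ satisfying \eqref{eq: goal}.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, there is a linear functional $\varphi$ on $\mathscr{B}(C_0(K),X)$ with $\varphi(T)=\norm{T}_e$ and $|\varphi(S)|\leq\norm{S}_e$ for all $S$. Write $M_hf=hf$. The functional $h\mapsto\varphi(TM_h)$ is bounded on $C_0(K)$, so it is given by some $(a_t)\in\ell_1(K)$. Fix a finite set $F\subset K$ with $\sum_{t\notin F}|a_t|<\norm{T}_e-2\delta$, and put
\begin{equation*}
    Z=\{h\in B_{C_0(K)}: h|_F=0\}.
\end{equation*}
Then
\begin{equation*}
    \norm{T-TM_h}_e\geq\varphi(T)-|\varphi(TM_h)|>2\delta\qquad(h\in Z).
\end{equation*}

By Urysohn's lemma, there are disjointly supported $u_t\in B_{C_0(K)}$ with $u_t(t)=1$, for $t\in F$. The operator $Qf=\frac12\bigl(f-\sum_{t\in F}f(t)u_t\bigr)$ maps $B_{C_0(K)}$ into $Z$, and $Q-\frac12I$ has finite rank. Thus $\norm{(T-TM_h)Q}\geq\frac12\norm{T-TM_h}_e>\delta$ for $h\in Z$, which shows that
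\begin{equation}\label{eq: room}
    \text{for each $h\in Z$ there is $f\in Z$ with }\norm{T((1-h)f)}>\delta.
\end{equation}

Suppose that $g_1,\dots,g_{n-1}$ have been chosen so that $h=\sum_{j<n}|g_j|$ belongs to $Z$; for $n=1$ this holds with $h=0$. Take $f$ from \eqref{eq: room} and set $g_n=(1-h)f$. Then $\norm{Tg_n}>\delta$. The function
\begin{equation*}
    \sum_{j\leq n}|g_j|=h+(1-h)|f|
\end{equation*}
vanishes on $F$ and takes values in $[0,1]$, so it belongs to $Z$ and the recursion continues.
\end{proof}

When $T$ takes values in $C_0(K)$, a factorization follows directly.

\begin{proposition}\label{prop: factor}
If $T\in\mathscr{B}(C_0(K))$ and $\norm{T}_e>8$, then $UTV=I_{c_0}$ for some contractions $U\colon C_0(K)\to c_0$ and $V\colon c_0\to C_0(K)$.
\end{proposition}

\begin{proof}
Take $(g_n)$ from Proposition \ref{prop: greedy} with $\delta=4$, and choose $t_n\in K$ with $|(Tg_n)(t_n)|>4$. By \eqref{eq: goal}, the assignment $e_n\mapsto g_n$ extends to a contraction $c_0\to C_0(K)$, and this remains true for subsequences. In particular $(Tg_n)$ is weakly null, so it tends to zero pointwise on $\alpha K$.

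By Lemma \ref{lmm: scattered}\ref{it: seq}, we may assume that $t_n\to t\in\alpha K$. The numbers
\begin{equation*}
    r_{mn}=(Tg_n)(t_m)-(Tg_n)(t)
\end{equation*}
then tend to zero when either index is fixed and the other tends to infinity, while $|r_{nn}|>3$ for all large $n$. Selecting the pairs $(g_n,t_n)$ one at a time, we pass to a subsequence for which
\begin{equation*}
    |r_{nn}|>3\qquad\text{and}\qquad\sum_{m<n}\bigl(|r_{mn}|+|r_{nm}|\bigr)<2^{-n}\qquad(n\in\mathbb{N}).
\end{equation*}

Define $V\colon c_0\to C_0(K)$ by $Ve_n=g_n$ and $W\colon C_0(K)\to c_0$ by $Wf=(f(t_m)-f(t))_m$, so that $\norm{V}\leq1$ and $\norm{W}\leq2$. The matrix of $WTV$ is $(r_{mn})$. Its diagonal part has an inverse of norm at most $1/3$, and its off-diagonal part has norm at most $1$. By the Neumann series, $WTV$ has an inverse of norm at most $1/2$. Take $U=(WTV)^{-1}W$.
\end{proof}

\section{Minimality of the essential norm}\label{sec: minimality}

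\begin{proof}[Proof of Theorem \ref{th: minimality}]
We may assume that $K$ is infinite, since otherwise the Calkin algebra is zero. Then $\norm{I}_e=1$, and Proposition \ref{prop: factor} applied to $9I$ gives operators $A\colon c_0\to C_0(K)$ and $B\colon C_0(K)\to c_0$ with $BA=I_{c_0}$. A partition of $\mathbb{N}$ into infinitely many infinite sets gives contractions $\iota_n,\pi_n\in\mathscr{B}(c_0)$ with $\pi_n\iota_n=I_{c_0}$ and $\pi_m\iota_n=0$ for $m\neq n$. The operators $A_n=A\iota_n$ and $B_n=\pi_nB$ are uniformly bounded, and
\begin{equation*}
    B_nA_n=I_{c_0},\qquad B_mA_n=0\quad(m\neq n).
\end{equation*}
The operator $P_n=A_nB_n$ is not compact, because $B_nP_nA_n=I_{c_0}$.

Let $\vertiii{\cdot}$ be an algebra norm on the Calkin algebra, regarded as a seminorm on $\mathscr{B}(C_0(K))$. Suppose that it dominates no positive multiple of $\norm{\cdot}_e$. Then there are $T_n\in\mathscr{B}(C_0(K))$ with
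\begin{equation*}
    \norm{T_n}_e>8\cdot4^n\qquad\text{and}\qquad\vertiii{T_n}\,\vertiii{P_n}<1/n.
\end{equation*}
Applying Proposition \ref{prop: factor} to $4^{-n}T_n$ and rescaling, we obtain $U_nT_nV_n=I_{c_0}$ with $\norm{U_n},\norm{V_n}\leq2^{-n}$. The series $U=\sum_nA_nU_n$ and $V=\sum_nV_nB_n$ converge in the operator norm, and $B_nU=U_n$, $VA_n=V_n$. Therefore
\begin{equation*}
    P_nUT_nVP_n=A_nU_nT_nV_nB_n=P_n.
\end{equation*}
As $\vertiii{P_n}\neq0$, submultiplicativity gives
\begin{equation*}
    1\leq\vertiii{U}\,\vertiii{V}\,\vertiii{T_n}\,\vertiii{P_n}\leq\vertiii{U}\,\vertiii{V}/n
\end{equation*}
for every $n$, a contradiction. Thus $\norm{\cdot}_e$ is minimal. By the open mapping theorem, every complete algebra norm is then equivalent to it.
\end{proof}

\section{Sharp constants and the essential norm of the adjoint}\label{sec: sharp}

We turn to Theorem \ref{th: sharp}. First, the construction of Section \ref{sec: factor} applies equally well to the seminorm $S\mapsto\norm{S^*}_e$.

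\begin{proposition}\label{prop: adjoint}
The conclusion of Proposition \ref{prop: greedy} also holds when $0<\delta<\norm{T^*}_e$.
\end{proposition}

\begin{proof}
Choose $\varphi$ with $\varphi(T)=\norm{T^*}_e$ and $|\varphi(S)|\leq\norm{S^*}_e$ for all $S$. Define $(a_t)$, $F$ and $Z$ as before, now with $\sum_{t\notin F}|a_t|<\norm{T^*}_e-\delta$. For $h\in Z$, the operator $S=T-TM_h$ satisfies $\norm{S^*}_e>\delta$. Deleting the coordinates in $F$ changes $S^*\colon X^*\to\ell_1(K)$ by a finite-rank operator, so some $x^*\in B_{X^*}$ satisfies $\sum_{t\notin F}|(S^*x^*)_t|>\delta$. This sum is the norm of $S^*x^*$ on the subspace $C_0(K\setminus F)$, whose unit ball is $Z$. Hence $\norm{Sf}>\delta$ for some $f\in Z$. This is \eqref{eq: room}, and the recursion is unchanged.
\end{proof}

\begin{rem}
In both propositions the functions can be made disjoint, as in \cite[Theorem 3.3]{Acu}. By density, $f$ in \eqref{eq: room} can be taken with compact support in $K\setminus F$. At step $n$, apply \eqref{eq: room} to a Urysohn function $h\in Z$, $0\leq h\leq1$, which equals $1$ on the supports of $g_1,\dots,g_{n-1}$, and again set $g_n=(1-h)f$.
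\end{rem}

For general codomains we quote two classical results.

\begin{lemma}[Rosenthal {\cite[Lemma 1.1]{Ros70}}]\label{lmm: rosenthal}
If a scalar matrix $(r_{mn})$ satisfies $\sup_m\sum_n|r_{mn}|<\infty$ and $\varepsilon>0$, then there is an infinite set $N\subset\mathbb{N}$ such that $\sum_{n\in N\setminus\{m\}}|r_{mn}|<\varepsilon$ for all $m\in N$.
\end{lemma}

\begin{theorem}[Hagler and Johnson {\cite[Theorem 1(a)]{HJ}}]\label{th: HJ}
If a Banach space $X$ contains no copy of $\ell_1$, then every infinite-dimensional closed subspace of $X^*$ contains a normalized weak$^*$ null sequence.
\end{theorem}

The complex case of Theorem \ref{th: HJ} reduces to the real one by an observation of W.~B.~Johnson recorded in \cite[Section 3]{Acu}. Taking real parts identifies $X^*$, with its norm and weak$^*$ topology, with the dual of the underlying real space. That space contains no real $\ell_1$, since every bounded sequence in $X$ has a weakly Cauchy subsequence by the Rosenthal--Dor theorem \cite{Ros74,Dor}.

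The next lemma is essentially known: see \cite[Theorem 3.1]{AL}, the underlying results in \cite{DRT,GP}, and \cite[Section 3]{Acu}. We give one proof for both hypotheses on $X$.

\begin{lemma}\label{lmm: left}
Let $X$ be as in Theorem \ref{th: sharp}, let $0<\varepsilon<\delta$, and let $S\in\mathscr{B}(c_0,X)$ satisfy $\norm{Se_n}\geq\delta$ for all $n$. Then $USJ=I_{c_0}$ for some contraction $J\in\mathscr{B}(c_0)$ and some $U\in\mathscr{B}(X,c_0)$ with $\norm{U}\leq(\delta-\varepsilon)^{-1}$.
\end{lemma}

\begin{proof}
Choose $x_m^*\in B_{X^*}$ with $x_m^*(Se_m)\geq\delta$, and put $r_{mn}=x_m^*(Se_n)$. Since $\sum_n|r_{mn}|\leq\norm{S}$, Lemma \ref{lmm: rosenthal} allows us to assume, after restricting $S$ to the closed span of a subsequence of the basis, that $\sum_{n\neq m}|r_{mn}|<\varepsilon$ for all $m$. The contraction $L\colon\ell_1\to X^*$ given by $Le_m=x_m^*$ then satisfies $\norm{S^*La}\geq(\delta-\varepsilon)\norm{a}$, so it is an isomorphic embedding.

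We claim that there are unit vectors $a^k\in\ell_1$, with finite and pairwise disjoint supports, such that $(La^k)$ is weak$^*$ null. If $B_{X^*}$ is weak$^*$ sequentially compact, take a weak$^*$ convergent subsequence $(x^*_{m_k})$ and put $a^k=\frac12(e_{m_{2k}}-e_{m_{2k+1}})$. If $X$ contains no copy of $\ell_1$, Theorem \ref{th: HJ} gives unit vectors $b^k\in\ell_1$ with $(Lb^k)$ weak$^*$ null. As $L$ is injective, $(b^k)$ has no norm convergent subsequence, so we may assume that it is uniformly separated and converges coordinatewise. The normalizations of the differences $b^{2k}-b^{2k+1}$ then tend to zero coordinatewise, and their images under $L$ are weak$^*$ null. By a gliding hump, a subsequence of them differs by a norm null sequence from unit vectors $a^k$ with finite disjoint supports. This proves the claim.

Define contractions $W\colon X\to c_0$ and $J\colon c_0\to c_0$ by
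\begin{equation*}
    Wx=\bigl((La^k)(x)\bigr)_k\qquad\text{and}\qquad Je_k=\sum_{n\in\supp a^k}\frac{|a^k_n|}{a^k_n}\,e_n.
\end{equation*}
For $\xi\in c_0$ we have
\begin{equation*}
    (WSJ\xi)_k=\Bigl(\sum_m|a^k_m|\,r_{mm}\Bigr)\xi_k+\sum_ma^k_m\sum_{n\neq m}r_{mn}(J\xi)_n.
\end{equation*}
The sum in parentheses is at least $\delta$, and the last term has modulus at most $\varepsilon\norm{\xi}$. By the Neumann series, $WSJ$ has an inverse of norm at most $(\delta-\varepsilon)^{-1}$. Take $U=(WSJ)^{-1}W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: sharp}]
Denote the supremum by $\nu$, and let
\begin{equation*}
    0<\varepsilon<\delta<\max\{\tfrac12\norm{T}_e,\norm{T^*}_e\}.
\end{equation*}
Proposition \ref{prop: greedy} or \ref{prop: adjoint} gives a contraction $G\colon c_0\to C_0(K)$, $Ge_n=g_n$, with $\norm{TGe_n}>\delta$ for all $n$. Applying Lemma \ref{lmm: left} to $S=TG$ and taking $V=GJ$, we get $\nu\geq\delta-\varepsilon$. Hence $\nu\geq\max\{\frac12\norm{T}_e,\norm{T^*}_e\}$.

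Conversely, if $UTV=I_{c_0}$, then $1=\norm{V^*T^*U^*}_e\leq\norm{U}\norm{V}\norm{T^*}_e$. Thus $\nu\leq\norm{T^*}_e$, which completes the proof.
\end{proof}

\end{document}
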